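\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\etalchar}[1]{$^{#1}$}
\title{Weighted Minimum Cuts from Cut Queries\\by Reordering the Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that all minimum cuts of an
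$n$-vertex undirected graph with nonnegative real edge weights can be
found deterministically with $O(n^{3/2}\log^3(2n))$ cut queries.  Lee
recently proved this with an extra factor of $(\log\log(2n))^2$, by
learning and refining tree cut sparsifiers.  Our algorithm keeps a list
of candidate cuts and an order of the vertices in which every candidate
consists of few intervals.  The order lets us estimate all candidates at
once, and discarding the heavy ones lets us compute a better order.

We also shorten the proof of Lee's companion theorem that
$O(n\log^2(2n))$ cut queries certify the minimum-cut value.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,w)$ be an undirected graph on $n\geq2$ known vertices whose
edge weights are unknown nonnegative reals.  A \emph{cut query} at
$S\subseteq V$ reveals the \emph{value} $c(S)=w(S,V\setminus S)$ of $S$.
A \emph{shore} is a nonempty proper subset of $V$, and $\lambda$ denotes
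the least value of a shore.  We ask how many queries a deterministic
algorithm needs to find $\lambda$ and the shores that attain it.  Queries
are the only cost.  Computation on their answers is exact and free, and
may take exponential time.

With randomness, $\widetilde O(n)$ queries suffice.  Rubinstein, Schramm,
and Weinberg~\cite{RSW18} proved this for simple graphs, and Mukhopadhyay
and Nanongkai~\cite{MN20} for weighted graphs.  For deterministic
algorithms on simple graphs, Anand, Saranurak, and Wang~\cite{ASW25}
reached $\widetilde O(n^{5/3})$ queries and Kenneth-Mordoch~\cite{KM26}
reached $\widetilde O(n^{3/2})$.  Lee~\cite{Lee26} then showed that
$O(n^{3/2}\log^3(2n)(\log\log(2n))^2)$ queries find every minimum cut
for arbitrary weights.

Lee's proof, the only earlier one we know of, has two long stages.  The
first learns a tree cut sparsifier of a contraction of $G$.  It extracts
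heavy edges, selects a set of centers, and rounds cuts in an auxiliary
graph.  The second turns this tree into an explicit graph in which the
minimum cuts of $G$ are nearly minimum.  It repeatedly fits a graph to
measurements of $G$ and corrects the fit with a vertex sparsifier of the
tree.  Both stages rely on the tree cut sparsifier theorem of R\"acke and
Shah~\cite{RS14}.

We prove the theorem without any of these constructions, and the
$\log\log$ factors disappear along with them.  The key observation is
that a known list of light cuts already determines a vertex order that
each of them crosses only a few times.  Finding this order takes no
queries and no approximation of $G$.  Beyond the submodularity of $c$,
the analysis uses only elementary facts about trees.

Several ideas come from earlier work.  From Lee we keep the plan of
buying a coarse structure for about $n^2/\alpha$ queries and then
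halving $\alpha$ for about $n\alpha$ queries, as well as the use of
quantiles to measure the boundary of a set.  We construct our orders by
the reweighting method of Welzl~\cite{Wel88} and Chazelle and
Welzl~\cite{CW89}, combined with the contraction argument for counting
cuts~\cite{KS96}.  They are close relatives of the thin trees of Asadpour
et al.~\cite{AGM17}.  Contracting until the total weight is small is
modeled on Matula's algorithm~\cite{Mat93}.  The final exact search
follows the two-respecting approach of~\cite{Kar00,MN20,GMW21,Lee26},
and is shorter here because the candidates are known in advance.

Section~\ref{sec:outline} states the theorem and outlines the algorithm.
Sections~\ref{sec:prelim}--\ref{sec:exact} contain the full proof.
Section~\ref{sec:cert}, which the algorithm does not use, gives a shorter
proof of the certificate theorem of~\cite{Lee26}.

\section{The algorithm in outline}\label{sec:outline}

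Throughout, $L=\lceil\log_2(2n)\rceil$, where $n$ is the size of the
original input.  The algorithm works with the following object.

\begin{definition}[Layout]\label{def:layout}
A \emph{layout} is a partition $\cP$ of the vertices together with a
linear order on each part.  An \emph{alternation} of a set $S$ is a pair
of consecutive vertices in a part, exactly one of which lies in $S$.  We
write $\alt(S)$ for the number of alternations.
\end{definition}

\paragraph{The basic loop.}
Suppose for now that $\lambda=1$ and that the total edge weight is
$O(n)$.  A layout with one part then suffices.  We maintain a family of
candidates containing every minimum cut, and alternate two steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Reorder} (Lemma~\ref{lem:reorder}).  If all candidates have
 value at most $\alpha$, compute an order in which each has
 $O(\alpha L)$ alternations.  This is free.
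\item \emph{Estimate} (Lemma~\ref{lem:estimate}).  Using this order and
 $O(n\alpha L^5)$ queries, estimate every candidate to within
 $\alpha/8$.  Discard the heavy ones and halve $\alpha$.
\end{enumerate}
A first order costs $O(n^2L/\alpha)$ queries, spent on reading edge
weights one at a time (Lemma~\ref{lem:first}).  The two costs agree at
$\alpha=\sqrt n/L^2$.  When the loop ends, only near-minimum cuts remain,
and $O(nL^4)$ more queries pick out the minimum ones.

\paragraph{Large total weight.}
If the average degree is much larger than $\lambda$, we run the same loop
at the scale of the average degree and let the layout have several
parts.  The outcome tells us how to contract away half of the total
weight while keeping every minimum cut.  These runs are cheaper than the
one above, and their costs form a geometric series.

\begin{theorem}[All minimum cuts]\label{thm:main}
For undirected graphs on $n\geq2$ vertices with arbitrary nonnegative
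real weights, a deterministic algorithm finds $\lambda$ and all shores of
value $\lambda$ with
\[
 O\bigl(n^{3/2}\log^3(2n)\bigr)
\]
cut queries.  When $\lambda=0$, it outputs the connected components
formed by the edges of positive weight, and the shores of value zero are
their nonempty proper unions.
\end{theorem}

The proof is assembled in Section~\ref{sec:assembly}.

\section{Query primitives and preprocessing}\label{sec:prelim}

A query to a contraction of $G$ is a single query to $G$, and contraction
never lowers the minimum cut.  The lemmas below are applied to such
contractions.  We write $N\leq n$ for the number of vertices of the
current graph and $W$ for its total weight, which $N$ singleton queries
reveal.  For disjoint $A$ and $B$, three queries give
\begin{equation}\label{eq:pair}
 w(A,B)=\tfrac12\bigl(c(A)+c(B)-c(A\cup B)\bigr).
\end{equation}
For a partition $\cP$, let $\loss(\cP)$ be the weight of the edges
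between different parts, and let $c_\cP(S)\leq c(S)$ be the value of $S$
after these edges are deleted.  Summing the values of the parts shows that
\begin{equation}\label{eq:loss}
 \loss(\cP)\geq\lambda|\cP|/2\qquad\text{whenever }|\cP|\geq2.
\end{equation}
In particular, $W\geq\lambda N/2$ when $N\geq2$.

\begin{lemma}[Search by averaging]\label{lem:search}
Given disjoint nonempty sets $A,B$ and an integer $m\geq1$, we can find
with $O(L)$ queries a set $Y\subseteq B$ with $|Y|\leq\lceil N/m\rceil$
and $w(A,Y)\geq w(A,B)/m$.
\end{lemma}
\begin{proof}
Divide $B$ into at most $m$ nonempty groups of size at most
$\lceil N/m\rceil$.  Halve the list of groups until one remains, always
keeping the half whose groups have the larger average weight to $A$.
\end{proof}

One preprocessing step handles both disconnected inputs and weights of
very different sizes.

\begin{lemma}[Polynomial range]\label{lem:range}
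With $O(nL)$ queries we can find the components if $\lambda=0$.  If
$\lambda>0$, we find instead a number $\Lambda_0\in[\lambda/n,\lambda]$
and a contraction of $G$ that keeps every minimum cut and has total
weight at most $n^3\lambda$.
\end{lemma}
\begin{proof}
While at least two vertices remain, let $v$ be a vertex of largest
weighted degree $d$.  If $d=0$, the contracted classes are the components
and we stop.  Otherwise Lemma~\ref{lem:search} finds an edge at $v$ of
weight at least $d/n$.  Contract it and query the degree of the new
vertex.

Suppose that we reach a single vertex, and let $D>0$ be the least $d$
encountered.  Then $\lambda\leq D$.  For any shore, the first contraction
that joins its two sides shows that its value is at least $D/n$.  So we
may take $\Lambda_0=D/n$.  Return the first graph in the sequence with
$d\leq nD$.  Its total weight is at most $n^2D\leq n^3\lambda$.  Every
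edge contracted earlier had weight greater than $D\geq\lambda$, so no
minimum cut crossed it.
\end{proof}

\section{Layouts with few alternations}\label{sec:layouts}

\subsection{A family of light cuts determines a layout}

The next lemma is the heart of the proof.  It may split parts, at a price
of at most $\sigma$ in lost weight for each new part.

\begin{lemma}[Reordering]\label{lem:reorder}
Suppose we are given numbers $\alpha,\sigma>0$, a partition $\cP$, and a
nonempty family $\cF$ of sets with $c_\cP(S)\leq\alpha\sigma$ for all
$S\in\cF$.  Without queries, we can compute a layout whose partition
$\cQ$ refines $\cP$, such that
\[
 \loss(\cQ)-\loss(\cP)\leq\sigma(|\cQ|-|\cP|)
 \qquad\text{and}\qquad
 \alt(S)\leq12\alpha L\quad(S\in\cF).
\]
\end{lemma}
\begin{proof}
\emph{Choosing the partition.}
Let $\cH$ be the set of nonnegative weightings $h$ of the pairs inside
parts of $\cP$ under which every $S\in\cF$ has value at most
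$\alpha\sigma$.  Call a refinement $\cQ$ of $\cP$ \emph{cheap} if, for
every $h\in\cH$, the $h$-weight between its parts is at most
$\sigma(|\cQ|-|\cP|)$.  A linear program with known data decides this,
and $\cP$ itself is cheap.  Let $\cQ$ be a cheap refinement with as many
parts as possible.  The true weights inside the parts of $\cP$ belong to
$\cH$, which gives the first inequality.

Let $\cR$ refine $\cQ$, with $j=|\cR|-|\cQ|\geq1$.  Call a pair of
vertices \emph{available} if it lies within a part of $\cQ$ but not
within a part of $\cR$.  Since $\cQ$ is cheap and $\cR$ is not, some
$h\in\cH$ gives the available pairs total weight greater than $\sigma j$.
Each $S\in\cF$ cuts $h$-weight at most $\alpha\sigma$.  By averaging, for
every probability distribution on $\cF$ there is an available pair
$\{u,v\}$ with
\begin{equation}\label{eq:close}
 \Pr[S\text{ separates }u\text{ and }v]\leq\alpha/j.
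\end{equation}
We use this twice.  Each time, $\cR$ starts as the partition into
singletons, and a step merges the two parts that meet the chosen pair.
Thus $j$ drops by one in each step, and the sum of $1/j$ over all steps
is at most $1+\ln n\leq L$.

\emph{Counting the sets.}
Sets that separate the same pairs inside the parts of $\cQ$ have the same
alternations in every layout on $\cQ$.  Keep one member of $\cF$ from
each such class, and let $M$ be the number kept.  While $j\geq2\alpha$,
apply \eqref{eq:close} to the uniform distribution on the surviving sets,
and discard those that separate the chosen pair.  Since
$1-x\geq4^{-x}$ for $0\leq x\leq1/2$, at least $4^{-\alpha L}M$ sets
survive.  They are unions of parts of the final $\cR$.  Complementing a
set within a part of $\cQ$ does not change its class, so such unions form
at most $2^j\leq4^\alpha$ classes.  Hence
$M\leq4^{\alpha(L+1)}\leq2^{4\alpha L}$.

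\emph{Building the orders.}
Start again, giving each of the $M$ sets mass one.  While $j\geq1$, apply
\eqref{eq:close} to the distribution proportional to mass, and double the
mass of each set that separates the chosen pair.  A step multiplies the
total mass by at most $1+\alpha/j$, so the final total is at most
$Me^{\alpha L}\leq2^{6\alpha L}$.  Each set therefore separates at most
$6\alpha L$ chosen pairs.  These pairs form a spanning tree on each part
of $\cQ$.  Order the part by a depth-first traversal of its tree.  The
traversal uses each edge twice, so $\alt(S)\leq12\alpha L$.
\end{proof}

\subsection{A layout gives estimates}

\begin{lemma}[Estimation]\label{lem:estimate}
Given a layout on $\cP$ and numbers $r,\varepsilon>0$, we can use
$O(N+Wr^2L^3/\varepsilon)$ queries to estimate $c_\cP(S)$ to within
$\varepsilon$, simultaneously for all $S$ with $\alt(S)\leq r$.
\end{lemma}
\begin{proof}
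Put $\delta=\varepsilon/(2Lr^2)$.  Bisect each part recursively along its
order, and call the resulting intervals \emph{dyadic}.  There are at most
$2N$ of them, on at most $L$ levels, and every interval of a part is a
disjoint union of at most $2L$ of them.

For a dyadic interval $I$ of a part $P=(p_1,p_2,\ldots)$, the function
\[
 F_I(k)=w\bigl(I,\{p_1,\ldots,p_k\}\setminus I\bigr)
\]
is nondecreasing.  Query its last value $w(I,P\setminus I)$, and find by
binary search where it first reaches each positive multiple of $\delta$
up to that value.  This determines $\lfloor F_I(k)/\delta\rfloor$ for all
$k$.  By subtraction, it gives $w(I,J)$ to within $\delta$ for every
interval $J$ of $P$ disjoint from $I$.  On each level the last values sum
to at most $2W$, so the total cost is $O(N+WL^2/\delta)$.

If $S$ has no alternation in $P$, that part contributes nothing to
$c_\cP(S)$.  If it has $r_P\geq1$ alternations there, then $P\cap S$ and
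$P\setminus S$ each consist of at most $r_P$ intervals.  So
$w(P\cap S,P\setminus S)$ is a sum of at most $2Lr_P^2$ terms $w(I,J)$
with $I$ dyadic.  The total error is at most
$2L\delta\sum_Pr_P^2\leq\varepsilon$.
\end{proof}

\subsection{Learning a first layout}

To start the loop we learn a subgraph that connects each part well.  We
merge clusters in rounds, as in Bor\r{u}vka's algorithm, using strong
components in the sense of Bencz\'ur and Karger~\cite{BK15}.

\begin{lemma}[First layout]\label{lem:first}
Let $\sigma,\Lambda>0$, let $m\geq1$ be an integer, and put
$\alpha=16m\Lambda/\sigma$.  With $O(N^2L/m+NL)$ queries we can find a
layout on a partition $\cP$ and a family $\cF$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=0pt]
\item $\loss(\cP)\leq\sigma|\cP|$;
\item $\cF$ contains every set $S$ with $c(S)\leq\Lambda$;
\item $\alt(S)\leq12\alpha L$ for all $S\in\cF$.
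\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=\sigma/(8m)$, and let $K$ be the subgraph of edges whose
weights we have read.  We maintain a partition into clusters such that
every division of a cluster into two nonempty sets cuts $K$-weight at
least $\tau$.  Initially the clusters are singletons, and all are active.

Consider a round with $a\geq1$ active clusters, whose union is $U$.  Call
an active cluster $C$ \emph{loose} if $w(C,U\setminus C)<\sigma$.  If at
least $a/2$ are loose, retire the loose clusters and end the round.

Otherwise, for each active $C$ that is not loose, use
Lemma~\ref{lem:search} to find $Y\subseteq U\setminus C$ with
$|Y|\leq\lceil N/m\rceil$ and $w(C,Y)\geq8\tau$.  Read all weights
between $C$ and $Y$.  Now put all active clusters in one group.  As long
as some group can be divided into two nonempty groups with $K$-weight
less than $\tau$ between them, divide it.  Merge each final group into
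one active cluster.  This preserves the invariant, because a division of
the new cluster either splits an old cluster or divides the group.

The $K$-weight between the final groups is less than $a\tau$.  A
non-loose cluster that is alone in its group sends $K$-weight at least
$8\tau$ to the others, so there are fewer than $a/4$ such clusters.  More
than $a/4$ clusters therefore take part in a merge.

In either case at most $7a/8$ active clusters remain.  A round costs
$O(aL+N\lceil N/m\rceil)$ queries, and summing over the $O(L)$ rounds
gives the stated bound.  Let $\cP$ consist of the retired clusters.
Charging each edge between two of them to one that retired no later than
the other proves~(a).

Let $\cF$ consist of all sets of value at most $\Lambda$ in $K$, so that
(b) holds.  Apply Lemma~\ref{lem:reorder} to the graph $K$, with $\tau/2$
in place of $\sigma$; note that $\alpha\tau/2=\Lambda$.  Splitting a
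cluster into $t\geq2$ pieces would lose $K$-weight at least
$t\tau/2>(t-1)\tau/2$.  Hence the lemma returns a layout on $\cP$ itself,
and (c) follows.
\end{proof}

\section{From layouts to near-minimum cuts}\label{sec:list}

\subsection{Halving the number of alternations}

\begin{proposition}[The basic loop]\label{prop:loop}
Suppose that $0<\Lambda\leq10\sigma$ and $W\leq40N\sigma$.  With
\[
 O\bigl(N^{3/2}L^3\sqrt{\Lambda/\sigma}+NL^5\bigr)
\]
queries we can find a partition $\cP$ with $\loss(\cP)\leq\sigma|\cP|$
and a family $\cF$ that contains every set of value at most $\Lambda$,
such that $c_\cP(S)\leq\Lambda+\sigma$ for all $S\in\cF$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:first} with
$m=\lceil\sqrt{N\sigma/\Lambda}/L^2\rceil$.  We keep its properties
(a)--(c) while reducing $\alpha$.

To \emph{prune with error $\varepsilon$}, apply Lemma~\ref{lem:estimate}
with $r=12\alpha L$, and delete from $\cF$ each set whose estimate
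exceeds $\Lambda+\varepsilon$.  This preserves (b), and every survivor
has $c_\cP(S)\leq\Lambda+2\varepsilon$.

While $\alpha>40$, prune with error $\alpha\sigma/8$, at a cost of
$O(N\alpha L^5)$ queries.  The survivors satisfy
\[
 c_\cP(S)\leq10\sigma+\alpha\sigma/4\leq(\alpha/2)\sigma.
\]
Halve $\alpha$ and replace the layout by the one from
Lemma~\ref{lem:reorder}.  That lemma preserves (a) and restores~(c).
Once $\alpha\leq40$, prune with error $\sigma/2$, at a cost of $O(NL^5)$,
and stop.

The costs in the loop decrease geometrically from
$\alpha=16m\Lambda/\sigma$.  The total is therefore
$O(N^2L/m+NmL^5\Lambda/\sigma+NL^5)$, which is the stated bound by the
choice of $m$.
\end{proof}

\subsection{Halving the total weight}

\begin{proposition}[Listing light shores]\label{prop:list}
Suppose that $W\leq n^3\lambda$, and that we are given a number
$0<\Lambda\leq2\lambda$.  With
$O(n^{3/2}L^3\sqrt{\Lambda/\lambda}+nL^6)$ queries we can compute a list
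that contains every shore of value at most $\Lambda$, and only shores of
value at most $1.1\Lambda$.
\end{proposition}
\begin{proof}
While $W\geq4N\Lambda$, apply Proposition~\ref{prop:loop} with
$\sigma=W/(4N)\geq\Lambda$.  Start with the parts of $\cP$ as pieces.  As
long as some $S\in\cF$ splits a piece, divide that piece along $S$.  Then
contract each piece to a vertex.  Every set of value at most $\Lambda$ is
a union of pieces, so it survives.  There are at most $N-|\cP|$
divisions, and each cuts weight at most $c_\cP(S)\leq2\sigma$.  The new
total weight is therefore at most
\[
 \sigma|\cP|+2\sigma(N-|\cP|)\leq W/2.
\]

If this process ends with one vertex, return the empty list.  Otherwise
$W<4N\Lambda$ allows us to apply Proposition~\ref{prop:loop} with
$\sigma=\Lambda/10<\lambda/2$.  By \eqref{eq:loss}, the resulting
partition has only one part, so $c_\cP=c$.  Return the shores in $\cF$,
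with the contractions undone.

To count queries, write $W=xn\lambda$ at the start of a contraction step.
Then $1/n\leq x\leq n^2$, and $x$ at least halves in each step, so there
are $O(L)$ steps.  Since $N\leq\min\{1,2x\}\,n$ by \eqref{eq:loss},
\[
 N^{3/2}\sqrt{\Lambda/\sigma}=2N^2\sqrt{\Lambda/W}
 \leq8\min\{x^{-1/2},x^{3/2}\}\;n^{3/2}\sqrt{\Lambda/\lambda}.
\]
The minima sum to $O(1)$, being bounded by one geometric series for
$x\geq1$ and another for $x<1$.  The last call costs
$O(n^{3/2}L^3+nL^5)$.  It is made only if
$N\lambda/2\leq W<4N\Lambda$, and then $\Lambda/\lambda>1/8$, so it too
is within the bound.
\end{proof}

\subsection{The full algorithm and its cost}\label{sec:assembly}

The last ingredient is proved in Section~\ref{sec:exact}.

\begin{proposition}[Exact search]\label{prop:exact}
Suppose that $\lambda>0$.  Given a family $\cF$ of shores of value less
than $\frac43\lambda$ that includes all shores of value $\lambda$, we can
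find $\lambda$ and all shores of that value with $O(nL^4)$ queries.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:range}, which settles the case $\lambda=0$.  If
$\lambda>0$, work in the contraction that it returns.  Run
Proposition~\ref{prop:list} on this graph with
$\Lambda_i=1.1^i\Lambda_0$ for $i=0,1,\ldots$, and let $j$ be the first
index that gives a nonempty list.  The list is nonempty once
$\Lambda_i\geq\lambda$, so $\Lambda_j\leq1.1\lambda$.  A listed shore
shows that $\lambda\leq1.1\Lambda_j$.  Hence
$\lambda\leq\Lambda_{j+1}\leq1.21\lambda$.

One more run, with $\Lambda_{j+1}$, lists all minimum shores and only
shores of value at most $1.331\lambda<\frac43\lambda$.
Proposition~\ref{prop:exact} finishes the algorithm.  There are $O(L)$
runs, and $\sum_{i\leq j+1}\sqrt{\Lambda_i/\lambda}=O(1)$.  The number of
queries is $O(n^{3/2}L^3+nL^7)=O(n^{3/2}L^3)$.
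\end{proof}

\section{Exact search among near-minimum cuts}\label{sec:exact}

We cover the candidates first by trees and then by small grids, and
search each grid using submodularity.

\subsection{Covering the candidates by trees}

A shore \emph{two-respects} a spanning tree if it cuts at most two of its
edges.  The tree may use any pairs of vertices.  The following greedy
form of Karger's tree packing argument~\cite{Kar00} is adapted
from~\cite{Lee26}.  Our point is that it needs only the family $\cF$.

\begin{lemma}[Tree cover]\label{lem:trees}
From a family $\cF$ of shores of value less than $\frac43\lambda$ we can
compute, without queries, $O(L)$ spanning trees such that every member of
$\cF$ two-respects one of them.
\end{lemma}
\begin{proof}
Let the length $d(u,v)$ be the fraction of $\cF$ that separates $u$ and
$v$, and let $T$ be a minimum spanning tree for these lengths.  Suppose
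that $k(t)\geq1$ edges of $T$ are longer than $t$.  Deleting them leaves
$k(t)+1$ components, and every pair between two components is longer than
$t$.  By \eqref{eq:loss}, the pairs longer than $t$ have total weight at
least $\lambda k(t)/2$.  Integrating over $t\geq0$ gives
\[
 \sum_{\{u,v\}\in T}d(u,v)
 \leq\frac2\lambda\sum_{\{u,v\}}w(u,v)\,d(u,v)
 =\frac2{\lambda|\cF|}\sum_{S\in\cF}c(S)<\frac83.
\]
The left side is the average number of edges of $T$ cut by a member of
$\cF$.  Each member cuts at least one, so at least a sixth of them cut at
most two.  At most $n^2$ shores two-respect a given tree, whence
$|\cF|\leq6n^2$.  Remove the covered shores and repeat.  The family is
empty after $O(L)$ steps.
\end{proof}

\subsection{Searching a grid}

A \emph{grid} consists of two chains of nonempty sets
$A_1\subset\cdots\subset A_a$ and $B_1\subset\cdots\subset B_b$ with
$A_a\cap B_b=\varnothing$ and $A_a\cup B_b\neq V$.  Its \emph{entries}
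are the shores $A_i\cup B_j$, and its \emph{size} is $a+b$.  The next
lemma rests on the monotonicity of minimizers of a submodular
function~\cite{Top78}.  A version for Monge matrices appears
in~\cite{Lee26}.

\begin{lemma}[All minima of a grid]\label{lem:grid}
With $O((a+b)L)$ queries we can find the least value $\mu$ in a grid and
all entries of that value.
\end{lemma}
\begin{proof}
Put $f(i,j)=c(A_i\cup B_j)$.  For $i\leq i'$, submodularity gives
\[
 f(i,\min\{j,j'\})+f(i',\max\{j,j'\})\leq f(i,j)+f(i',j').
\]
This yields an exchange rule: if column $j$ is optimal in row $i$ and
column $j'$ is optimal in row $i'$, then $\min\{j,j'\}$ is optimal in row
$i$ and $\max\{j,j'\}$ is optimal in row $i'$.

It follows that the first optimal column $l_i$ and the last optimal
column $r_i$ of row $i$ are both nondecreasing in $i$.  To find either
sequence, scan the middle row and recurse on the rows before and after
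it, each with its remaining range of columns.  Each of the $O(L)$ levels
costs at most $a+b$ queries.  This also gives the minimum of every row,
and we find the minimum of every column in the same way.

We claim that $f(i,j)=\mu$ exactly when row $i$ and column $j$ both have
minimum $\mu$ and $l_i\leq j\leq r_i$.  These conditions are clearly
necessary.  If they hold, choose $k$ with $f(k,j)=\mu$.  Apply the
exchange rule to $(k,j)$ and $(i,l_i)$ if $k\leq i$, and to $(i,r_i)$ and
$(k,j)$ otherwise.  In both cases $j$ is optimal in row $i$.
\end{proof}

\subsection{From trees to grids}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Fix a tree $T$ from Lemma~\ref{lem:trees}, and query all shores that cut
just one of its edges.  We will cover the members of $\cF$ that cut two
edges, up to complementation, by grids of total size $O(nL^2)$.

A subtree with $s\geq2$ edges has a centroid $z$, which divides its edges
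into branches of at most $\lceil s/2\rceil$ edges each.  Start with $T$
and recurse on the branches.  There are at most $L$ levels, the subtrees
on a level are edge-disjoint, and any two edges fall into different
branches at some step.  It suffices to cover the pairs separated at one
step by grids of total size $O(sL)$.

Root $T$ at $z$, and let $A_e$ be the set of all vertices of $T$ below
the edge $e$.  For $e,f$ in different branches, $A_e$ and $A_f$ are
disjoint, and the shores that cut exactly $e$ and $f$ are $A_e\cup A_f$
and its complement.  Call $e$ and $f$ \emph{partners} if one of these is
in $\cF$.  Then \eqref{eq:pair} and $c(A_e),c(A_f)\geq\lambda$ give
\[
 w(A_e,A_f)>\tfrac12\bigl(c(A_e)-\lambda/3\bigr)\geq c(A_e)/3.
\]
So $e$ cannot have three partners whose sets $A_f$ are pairwise disjoint.
As in~\cite{MN20,GMW21}, its partners therefore lie on at most two paths
from $z$.

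Partition the edges of the subtree into heavy paths~\cite{ST83}: continue
each edge by the edge to a child with the most descendants.  A path from
$z$ meets at most $L$ heavy paths, since the number of descendants at
least halves whenever it leaves one.  For heavy paths $P,Q$ containing a
pair of partners, form the grid with chains
\[
 \{A_e:e\in P\text{ has a partner in }Q\}
 \quad\text{and}\quad
 \{A_f:f\in Q\text{ has a partner in }P\}.
\]
These grids cover all pairs of partners.  Each edge occurs in at most
$2L$ of them, as required.

Building the grids takes no queries.  Searching them by
Lemma~\ref{lem:grid}, for all $O(L)$ trees, takes $O(nL^4)$.  Every
minimum shore or its complement is now either a queried one-edge cut or a
least entry of a grid.  Among these cuts, return the ones of least value
and their complements.
\end{proof}

\section{Certifying the minimum-cut value}\label{sec:cert}

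In this section the queries may be chosen with knowledge of $G$.  A
nonnegatively weighted graph $G'$ on $V$ is \emph{consistent} with them
if it gives the same answers as $G$.  We write $c'$ for its cut function,
and say that the queries \emph{force} a statement if it holds for every
consistent $G'$.

\begin{theorem}[Certificates~\cite{Lee26}]\label{thm:cert}
Let $S^*$ be a minimum shore of $G$.  Some family of $O(n\log^2(2n))$
queries, including $S^*$, forces $S^*$ to be a minimum shore of $G'$.  If
$\lambda=0$, the query $S^*$ alone does so.
\end{theorem}

We keep Lee's outline of flow certificates, isolating cuts, and terminal
reduction.  Two steps become shorter.  The flow certificate needs no
costs or potentials, and the terminal reduction needs no splitting off.

\subsection{Flows and isolating cuts}

A \emph{flow} is an antisymmetric function $f$ on ordered pairs with
$|f(u,v)|\leq w(u,v)$.  Its \emph{divergence} is $b_u=\sum_vf(u,v)$, and
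every set $S$ satisfies $c(S)\geq\sum_{u\in S}b_u$.

\begin{lemma}[Certifying a flow]\label{lem:flow}
If $b$ is the divergence of a flow in a graph on $N$ vertices, then
$O(N)$ queries force $c'(S)\geq\sum_{u\in S}b_u$ for all $S$.
\end{lemma}
\begin{proof}
Choose a flow with divergence $b$ that has as few pairs with
$|f(u,v)|<w(u,v)$ as possible.  These pairs form a forest, since pushing
flow around a cycle of them would saturate one.  Orient every other pair,
including those of weight zero, so that $f(u,v)=w(u,v)$.  Using
\eqref{eq:pair}, query the weight of each forest edge and the total
weight oriented into and out of each vertex.  In $G'$, keep $f$ on the
forest and saturate all other pairs along their orientation.  This is a
flow in $G'$ with divergence $b$.
\end{proof}

The next argument is that of Li and Panigrahi~\cite{LP25}, used as
in~\cite{Lee26}.

\begin{lemma}[Isolating a terminal]\label{lem:isolate}
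For $U\subseteq V$ with $|U|\geq2$, some $O(nL)$ queries force
$c'(S)\geq\lambda$ whenever $|S\cap U|=1$.
\end{lemma}
\begin{proof}
Label the vertices of $U$ by distinct strings of
$\lceil\log_2|U|\rceil$ bits.  For each bit, query a least cut separating
its two classes, and certify a maximum flow between them.  This cut is
then also least in $G'$.  Suppose that $S\cap U=\{v\}$, and let $T$ be
the side of this cut that contains $v$.  Then $c'(S\cup T)\geq c'(T)$, so
submodularity gives $c'(S\cap T)\leq c'(S)$.  Repeating for all bits
gives $c'(S\cap P_v)\leq c'(S)$, where $P_v$ is the intersection of the
sides that contain $v$.

For each $v\in U$, contract $V\setminus P_v$ to one vertex and certify a
flow of value $\lambda$ from $v$ to that vertex.  This forces
$c'(S\cap P_v)\geq\lambda$.  The sets $P_v$ are disjoint, so these last
certificates cost $O(n)$ queries together.
\end{proof}

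\subsection{Removing a constant fraction of the terminals}

We use disjoint balls around the terminals, an argument familiar from the
linear relaxation of multiway cut.

\begin{lemma}[Many simultaneous sources]\label{lem:sources}
If $\lambda>0$ and $U\subseteq V$ has $k\geq2$ vertices, there are a set
$X\subsetneq U$ with $|X|\geq k/8$ and a flow whose divergence is zero
outside $U$ and at least $\lambda/2$ at each vertex of $X$.
\end{lemma}
\begin{proof}
Attach a new leaf $u'$ to each $u\in U$ by an edge of weight $\lambda$.
All shores of the enlarged graph still have value at least $\lambda$, and
in this proof $w$ and $c$ refer to that graph.  Put each $u\in U$ into a
set $D$ independently with probability $1/4$.  Let $S_D$ be a set of
least value that contains $u'$ exactly when $u\in D$.  Let $d(x,y)$ be
the probability that $S_D$ separates $x$ and $y$.  This is a pseudometric
in which any two new leaves are at distance $3/8$.

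The functions $\phi_u(x)=\max\{0,\frac3{16}-d(u',x)\}$ have disjoint
supports, and the triangle inequality gives
$\sum_u|\phi_u(x)-\phi_u(y)|\leq d(x,y)$.  For $0<t<3/16$ the set
$\{\phi_u>t\}$ is a shore.  Therefore
\[
 \mathbb E\,c(S_D)=\sum_{\{x,y\}}w(x,y)\,d(x,y)
 \geq\sum_{u\in U}\int_0^{3/16}c(\{\phi_u>t\})\,dt
 \geq\tfrac3{16}k\lambda.
\]
Since $\mathbb E|D|=k/4$, some $D$ has
$c(S_D)-|D|\lambda/2\geq k\lambda/16$.  Take a maximum flow from the new
leaves at $D$ to the other new leaves, and restrict it to $G$.  Its
divergence $b$ vanishes outside $U$ and satisfies $b_u\leq\lambda$ and
$\sum_{u\in D}(b_u-\lambda/2)\geq k\lambda/16$.  So the set
$X=\{u\in D:b_u\geq\lambda/2\}$ has at least $k/8$ elements.  Finally
$X\neq U$, because divergences sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Query $S^*$.  It remains to force $c'(S)\geq\lambda$ for every shore $S$,
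which is automatic if $\lambda=0$.  Otherwise start with $U=V$.  While
$|U|\geq2$, include the queries of Lemma~\ref{lem:isolate}, certify the
flow of Lemma~\ref{lem:sources}, and replace $U$ by $U\setminus X$.  This
takes $O(L)$ rounds and $O(nL^2)$ queries.

Given a shore $S$, consider the last round in which both of its sides
meet $U$.  After complementing if necessary,
$\varnothing\neq S\cap U\subseteq X$.  If $|S\cap U|=1$, then
$c'(S)\geq\lambda$ by Lemma~\ref{lem:isolate}.  Otherwise the certified
flow gives $c'(S)\geq|S\cap U|\,\lambda/2\geq\lambda$.
\end{proof}

\section*{Statement on AI use}

This paper was written by Claude, an AI model.  The main results
of~\cite{Lee26} come with a Lean formalization.  The proofs given here
have not been machine-checked.

\end{document}
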